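\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm, enumerate}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{propo}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}
\newtheorem{afirmacion}{Claim}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Optimal mixed weak estimates]{Optimal mixed weak estimates of Sawyer type for generalized maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B20, 42B25}
\keywords{Young functions, maximal operators, Muckenhoupt weights, Fefferman--Stein inequalities}

\begin{abstract}
Given $r\geq1$, we characterize the Young functions $\Phi$ such that
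\[uv^r\left(\left\{x\in\R^n:\frac{M_\Phi(fv)(x)}{v(x)}>t\right\}\right)\leq C\int_{\R^n}\Phi\left(\frac{|f|}{t}\right)uv^r\]
holds whenever $u\in A_1$ and $v^r\in A_\infty$. They include $\Phi(t)=t^r(1+\log^+t)^\delta$, for which the known estimate had a logarithmic loss. For these functions we also allow an arbitrary weight $u$, with $M_\Psi u$ on the right-hand side, and we determine exactly which Young functions $\Psi$ are admissible.

The method gives the sharp power of $[u]_{A_1}$. For Sawyer's original inequality the optimal bound turns out to be $[u]_{A_1}^2[v]_{A_1}$, which disproves a conjecture of Ombrosi, P\'erez and Recchi.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Sawyer}, E. Sawyer showed that the Hardy--Littlewood maximal operator on the line satisfies
\begin{equation}\label{sawyer}
uv\left(\left\{x:\frac{M(fv)(x)}{v(x)}>t\right\}\right)\leq\frac Ct\int|f|uv
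\end{equation}
for all $u,v\in A_1$. Covering arguments do not apply directly, because $v$ distorts the level sets and $uv$ need not be locally integrable. Cruz-Uribe, Martell and P\'erez \cite{CMP} proved \eqref{sawyer} in $\R^n$ and conjectured that $u\in A_1$ and $v\in A_\infty$ suffice. This was confirmed by Li, Ombrosi and P\'erez \cite{LOP}.

The corresponding problem for the Orlicz maximal operator $M_\Phi$ was studied by Berra \cite{B1}. Let
\[\Phi_{r,\delta}(t)=t^r(1+\log^+t)^\delta,\qquad r\geq1,\ \delta\geq0.\]
For $\Phi=\Phi_{r,\delta}$, $u,v^r\in A_1$ and $w=1/\Phi(v^{-1})$, he obtained
\begin{equation}\label{berra}
uw\left(\left\{x\in\R^n:\frac{M_\Phi(fv)(x)}{v(x)}>t\right\}\right)\leq C\int_{\R^n}\Phi\left(\frac{|f|v}{t}\right)u,
\end{equation}
and he conjectured the same for $v^r\in A_\infty$. Unlike \eqref{sawyer}, this estimate is not homogeneous in $v$. The homogeneous version is
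\begin{equation}\label{main}
uv^r\left(\left\{x\in\R^n:\frac{M_\Phi(fv)(x)}{v(x)}>t\right\}\right)\leq C\int_{\R^n}\Phi\left(\frac{|f|}{t}\right)uv^r.
\end{equation}
It was stated for $u,v^r\in A_1$ by Berra, Carena and Pradolini \cite{BCP}, and for $u\in A_1$, $v^r\in A_\infty$ in \cite{B2}. Those papers consider the family $\mathfrak F_{r,\delta}$ of submultiplicative Young functions of lower type $r$ with $\Phi(t)\leq Ct^r(\log t)^\delta$ for large $t$. Both proofs contain an error, as explained in the corrigendum \cite{B3}. There \eqref{main} is replaced by the weaker estimate whose right-hand side involves
\[\Phi(t)\left(1+\log^+\Phi(t)\right)^{\delta/\e}\]
instead of $\Phi(t)$, for a small $\e>0$ depending on the weights. As far as we know, this is the best available result for $M_\Phi$. Estimates of this kind can be transferred to commutators by extrapolation, see \cite{ORR}; here we only deal with maximal operators.

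Our first theorem decides when \eqref{main} is true. Throughout the paper $r\geq1$ is fixed, we write
\[L(t)=\Phi(t)/t^r,\]
and inequalities such as \eqref{main} are understood for all measurable $f$ and all $t>0$.

\begin{teo}\label{teo_A1}
For a Young function $\Phi$, the following statements are equivalent.
\begin{enumerate}[\rm(a)]
\item Inequality \eqref{main} holds whenever $u\in A_1$ and $v^r\in A_\infty$, with $C$ depending on the weights.
\item Inequality \eqref{main} holds whenever $u=1$ and $v^r\in A_\infty$.
\item There are positive constants $D$ and $c_\e$ such that
\begin{align}
D^{-1}L(t)\leq L(s)\leq DL(t)&\qquad\text{for }1\leq t\leq s\leq t^2,\tag{L1}\label{L1}\\
L(t)\geq c_\e t^\e&\qquad\text{for }0<t\leq1\text{ and every }\e>0.\tag{L2}\label{L2}
\end{align}
\end{enumerate}
\end{teo}

Thus \eqref{main} holds, with no loss, for every $\Phi_{r,\delta}$. On the other hand, it fails for some members of $\mathfrak F_{r,\delta}$, even with $u=1$ and $v^r\in A_1$ (Remark~\ref{obs_F}).

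Next we remove the hypothesis on $u$. When $v=1$, the Fefferman--Stein inequality allows any $u\geq0$ if we put $Mu$ on the right-hand side. For $v\in A_\infty$ this is false, and it remains false with $M^2u$ (see \cite{OP} and \cite[Section~1]{LOP}). Positive results are known for certain non-integrable powers $v$ \cite{OP}, and for $v\in RH_\infty$ with maximal operators that depend on $v$ \cite{ABP1,ABP2}. We consider
\begin{equation}\label{FS}
uv^r\left(\left\{x\in\R^n:\frac{M_\Phi(fv)(x)}{v(x)}>t\right\}\right)\leq C\int_{\R^n}\Phi\left(\frac{|f|}{t}\right)v^r\,M_\Psi u,
\end{equation}
where $u\geq0$ is any locally integrable function and $C$ does not depend on $u$. Let $\Y_r$ be the family of Young functions for which $L$ is nondecreasing, equals $1$ on $(0,1]$ and satisfies \eqref{L1}. It contains every $\Phi_{r,\delta}$.

\begin{teo}\label{teo_FS}
Let $\Phi\in\Y_r$ and let $\Psi$ be a Young function.
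\begin{enumerate}[\rm(i)]
\item Inequality \eqref{FS} holds for every $v$ with $v^r\in A_\infty$ if and only if
\[\int_1^\infty L(s)\Psi^{-1}(s)\,\frac{ds}{s^2}<\infty.\]
\item Inequality \eqref{FS} holds for every $v$ with $v^r\in A_1$ if and only if
\[\int_1^\infty\Psi^{-1}(s)\,\frac{ds}{s^2}<\infty.\]
\end{enumerate}
\end{teo}

For $\Phi=\Phi_{r,\delta}$ and $\Psi(t)=t(1+\log^+t)^\kappa$, the conditions are $\kappa>1+\delta$ and $\kappa>1$, respectively. In particular, \eqref{sawyer} holds for every $u\geq0$ and every $v\in A_\infty$ with $M^3u$ in place of $u$ on the right-hand side. We also obtain \eqref{berra} with both hypotheses relaxed.

\begin{coro}\label{coro_w}
Let $\Phi=\Phi_{r,\delta}$, $v^r\in A_\infty$ and $w=1/\Phi(v^{-1})$. If $\Psi$ is a Young function with $\int_1^\infty\Psi^{-1}(s)s^{-2}\,ds<\infty$, then for every locally integrable $u\geq0$
\[uw\left(\left\{x\in\R^n:\frac{M_\Phi(fv)(x)}{v(x)}>t\right\}\right)\leq C\int_{\R^n}\Phi\left(\frac{|f|v}{t}\right)M_\Psi u.\]
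In particular, \eqref{berra} holds for $u\in A_1$ and $v^r\in A_\infty$, as conjectured in \cite{B1}.
\end{coro}

Our third theorem concerns the size of the constant.

\begin{teo}\label{teo_const}
Let $\Phi=\Phi_{r,\delta}$, $u\in A_1$, and let $\mathcal C(u,v)$ be the best constant in \eqref{main}. Below, $c,C>0$ depend only on $n,r,\delta$, and $C_v$ may also depend on $v$.
\begin{enumerate}[\rm(i)]
\item If $v^r\in A_\infty$, then $\mathcal C(u,v)\leq C_v[u]_{A_1}[u]_{A_\infty}^{1+\delta}$. Moreover, there is a weight $v$ with $v^r\in A_\infty$ such that, for every $N\in\N$, some $u$ satisfies
\[[u]_{A_1}\leq CN\qquad\text{and}\qquad\mathcal C(u,v)\geq cN^{2+\delta}.\]
\item If $v^r\in A_1$, then $\mathcal C(u,v)\leq C_v[u]_{A_1}[u]_{A_\infty}$, and for $\delta=0$ we can take $C_v=C[v^r]_{A_1}$. Moreover, for every $P\in\N$ there is a weight $v$ with $[v^r]_{A_1}\leq CP$ such that, for every $N\in\N$, some $u$ satisfies
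\[[u]_{A_1}\leq CN\qquad\text{and}\qquad\mathcal C(u,v)\geq cN^2P.\]
\end{enumerate}
\end{teo}

Consequently, the optimal bound in \eqref{sawyer} in terms of the two $A_1$ constants is
\[C_n[u]_{A_1}^2[v]_{A_1}.\]
Ombrosi, P\'erez and Recchi \cite[Conjecture~1.10]{OPR} had conjectured $C_n[u]_{A_1}[v]_{A_1}$, while the estimate of \cite{LOP} gives $C_n[u]_{A_1}^2[v]_{A_1}^2$. In the different situation $v=u^{-1}$, a quadratic lower bound was found by Lerner, Li, Ombrosi and Rivera-R\'ios \cite{LLOR}. We do not determine the optimal dependence on $v$ when $\delta>0$ or when $v^r\notin A_1$.

Finally, it was conjectured in \cite[Section~1]{LOP} that the hypothesis $v\in A_\infty$ can be replaced by the validity of \eqref{sawyer} for $u=1$. Our test weights show that this is not so.

\begin{propo}\label{propo_LOP}
There is a weight $v$ such that \eqref{sawyer} holds for $u=1$ and fails for some $u\in A_1$.
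\end{propo}

As in \cite{Sawyer}, our proof decomposes $\R^n$ according to the size of $v$ and takes maximal cubes at each level. From \cite{LOP} we borrow the observation that a level set of $v$ fills only a small part of a cube whose average is far from that level. We do not use principal cubes. Instead, we sort the cubes by the density of the level set and prove a Carleson packing condition that does not involve $u$. The logarithmic loss is avoided by a pointwise comparison (Lemma~\ref{lema_local}), which takes the place of the generalized H\"older inequality used in \cite{B3}.

Section~1 fixes the notation and Section~2 contains three lemmas. The upper estimates are proved in Section~3, and all the negative results in Section~4.

\section{Preliminaries and basic results}

Cubes have sides parallel to the axes. We write $g_Q=|Q|^{-1}\int_Qg$ and $w(S)=\int_Sw$, and $\inf_Q$ is the essential infimum. The notation $a\approx b$ means that $a/b$ is bounded above and below by positive constants.

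A weight is a locally integrable function which is positive almost everywhere. We say that $w\in A_1$ if $w_Q\leq[w]_{A_1}\inf_Qw$ for all cubes, and that $w\in A_p$, $1<p<\infty$, if $w_Q\big((w^{1-p'})_Q\big)^{p-1}$ is bounded. The class $A_\infty$ is the union of the classes $A_p$, and
\[[w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w\chi_Q).\]
Note that $[w]_{A_\infty}\leq[w]_{A_1}$.

By \cite{HP}, there is $\tau_n>1$ such that $\big((w^s)_Q\big)^{1/s}\leq2w_Q$ for $w\in A_\infty$ and $1\leq s\leq1+1/(\tau_n[w]_{A_\infty})$. By H\"older's inequality, for $S\subseteq Q$,
\begin{equation}\label{Ainf}
\frac{w(S)}{w(Q)}\leq2\left(\frac{|S|}{|Q|}\right)^{\gamma_w},\qquad\gamma_w=\frac1{1+\tau_n[w]_{A_\infty}}.
\end{equation}
From now on $V=v^r$. If $V\in A_\infty$, there are $0<\eta<1$ and $C_0\geq1$ such that, for every cube,
\begin{equation}\label{moments}
(V^{1+\eta})_Q\leq C_0V_Q^{1+\eta}\qquad\text{and}\qquad(V^{-\eta})_Q\leq C_0V_Q^{-\eta}.
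\end{equation}
If $V\in A_1$, we can take $\eta=1/(\tau_n[V]_{A_1})$ and $C_0=4$. We shall also use the theorem of Coifman and Rochberg \cite{CR}: if $\mu$ is a Radon measure with $0<M\mu<\infty$ almost everywhere and $0\leq\beta<1$, then
\begin{equation}\label{CR}
[(M\mu)^\beta]_{A_1}\leq\frac{C_n}{1-\beta}.
\end{equation}

A Young function is a convex and strictly increasing function $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. We set
\[\norm g_{\Phi,Q}=\inf\left\{\lambda>0:\frac1{|Q|}\int_Q\Phi\left(\frac{|g|}\lambda\right)\leq1\right\},\qquad M_\Phi g(x)=\sup_{Q\ni x}\norm g_{\Phi,Q}.\]
There are at most $3^n$ dyadic grids such that every cube $Q$ lies in a cube $Q'$ of one of them with $\ell(Q')\leq6\ell(Q)$; see, for instance, \cite{HP}. By convexity,
\begin{equation}\label{dyadic}
\norm g_{\Phi,Q}\leq6^n\norm g_{\Phi,Q'}.
\end{equation}

\begin{lema}\label{lema_L}
Assume \eqref{L1} and \eqref{L2}, and let $K\geq1$ and $\e>0$.
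\begin{enumerate}[\rm(a)]
\item If $t\geq1$ and $t^{1/K}\leq s\leq t^K$, then $L(s)\approx L(t)$, with constants depending on $K$.
\item $L(t)\leq C_\e t^\e$ for $t\geq1$, and $L(t)\geq c_\e\min\{t,1/t\}^\e$ for $t>0$.
\item If $\Phi\in\Y_r$, then $L(st)\leq DL(s)L(t)$ for $s,t>0$, and $\Phi^{-1}(s)^r\approx s/L(s)$ for $s\geq1$.
\end{enumerate}
\end{lema}

\begin{proof}
Part (a) follows by iterating \eqref{L1}. For large $t$, after $O(\log\log t)$ square roots we reach the interval $[2,4]$. Hence $L(t)$ and $1/L(t)$ are bounded by a power of $\log t$. Together with \eqref{L2} and the continuity of $L$, this gives (b).

In (c) we have $L\geq1$, so $L(st)\leq L(\max\{s,t\}^2)\leq DL(s)L(t)$. If $s\geq1$ and $\tau=\Phi^{-1}(s)$, then $1\leq\tau\leq s\leq C\tau^{r+1}$. Therefore $L(\tau)\approx L(s)$, and $\tau^r=s/L(\tau)\approx s/L(s)$.
\end{proof}

\section{Previous lemmas}

The first lemma passes from $\Phi(|f|v)$ to $\Phi(|f|)v^r$ on a single cube.

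\begin{lema}\label{lema_local}
Assume \eqref{L1}, \eqref{L2} and $V\in A_\infty$. Suppose that $\norm{fv}_{\Phi,Q}>\lambda>0$, and put $\rho=\lambda V_Q^{-1/r}$. Then, for every $\e>0$,
\[\lambda^r|Q|\leq C_\e\max\{\rho,1/\rho\}^\e\int_Q\Phi(|f|)V.\]
If $\Phi\in\Y_r$, then also
\[\lambda^r|Q|\leq CL(1/\rho)\int_Q\Phi(|f|)V.\]
The constants do not depend on $f$, $Q$ or $\lambda$.
\end{lema}

\begin{proof}
Let $b=vV_Q^{-1/r}$ and $\beta=\max\{b^{1+\eta/2},b^{-\eta/2}\}\geq1$. By Lemma~\ref{lema_L}(b) with a small exponent,
\[\Phi(\beta)\leq C\left(b^{r(1+\eta)}+b^{-r\eta}\right).\]
So \eqref{moments} gives $\Phi(\beta)_Q\leq C_1$, with $C_1\geq1$ independent of $Q$. Define
\[c=\frac1{2C_1},\qquad\zeta=\frac{|f|v}{c\lambda},\qquad G=\{x\in Q:\zeta(x)>\beta(x)\}.\]
By the hypothesis and convexity,
\[|Q|<\int_Q\Phi(c\zeta)\leq c\int_Q\Phi(\zeta)\leq\frac{|Q|}2+\frac12\int_G\Phi(\zeta).\]
Hence
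\begin{equation}\label{local1}
|Q|\leq\int_G\Phi(\zeta)=\frac1{(c\lambda)^r}\int_G\frac{L(\zeta)}{L(|f|)}\,\Phi(|f|)V,
\end{equation}
and it remains to bound $L(\zeta)/L(|f|)$ on $G$.

On $G$ we have $\zeta>1$ and $\zeta^{-2/\eta}\leq b\leq\zeta^{1/(1+\eta/2)}$. Since $|f|=c\rho\,\zeta/b$, it follows that
\begin{equation}\label{local2}
c\rho\,\zeta^{1/K}\leq|f|\leq c\rho\,\zeta^K,\qquad K=1+2/\eta.
\end{equation}
Let $s=\max\{c\rho,1/(c\rho)\}$. If $\zeta\geq s^{2K}$, then $\zeta^{1/(2K)}\leq|f|\leq\zeta^{K+1}$, and $L(\zeta)\leq CL(|f|)$ by Lemma~\ref{lema_L}(a). If $\zeta<s^{2K}$, then $s^{-1}\leq|f|\leq s^{2K^2+1}$, and $L(\zeta)\leq C_\e s^\e L(|f|)$ by Lemma~\ref{lema_L}(b). This proves the first estimate.

If $\Phi\in\Y_r$, then $L$ is nondecreasing, and \eqref{local2} and Lemma~\ref{lema_L} give
\[L(\zeta)\leq L\left(\left(\frac{|f|}{c\rho}\right)^K\right)\leq CL\left(\frac{|f|}{c\rho}\right)\leq CL(|f|)L(1/\rho).\qedhere\]
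\end{proof}

The next result is the standard Carleson embedding, in the form that we need.

\begin{lema}\label{lema_carleson}
Let $\mathcal G$ be a finite family of cubes from a dyadic grid, let $a_Q\geq0$, and let $\nu$ be an absolutely continuous measure. Suppose that $\sum_{Q\in\mathcal G,\,Q\subseteq R}a_Q\leq A\nu(R)$ for every $R\in\mathcal G$. Then, for every measurable $U\geq0$,
\[\sum_{Q\in\mathcal G}a_Q\inf_QU\leq A\int_{\R^n}U\,d\nu.\]
\end{lema}

\begin{proof}
Given $s>0$, the maximal cubes of $\{Q\in\mathcal G:\inf_QU>s\}$ are disjoint and, up to null sets, contained in $\{U>s\}$. Thus $\sum_{\inf_QU>s}a_Q\leq A\nu(\{U>s\})$. Now integrate in $s$.
\end{proof}

The weight $u$ will enter only through a condition of the form
\begin{equation}\label{pair}
u(S)\leq\varphi\left(\frac{|S|}{|Q|}\right)|Q|\inf_QU\qquad\text{for all cubes $Q$ and all $S\subseteq Q$ with $|S|>0$},
\end{equation}
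where $U\geq0$ is measurable and $\varphi:(0,1]\to(0,\infty)$ is nondecreasing.

\begin{lema}\label{lema_pair}
Condition \eqref{pair} holds in the following cases:
\begin{enumerate}[\rm(a)]
\item $u\in A_1$, $U=[u]_{A_1}u$ and $\varphi(\theta)=2\theta^{\gamma_u}$;
\item $u\geq0$, $U=M_\Psi u$ and $\varphi(\theta)=\varphi_\Psi(\theta):=\theta\,\Psi^{-1}(1/\theta)$, where $\Psi$ is a Young function.
\end{enumerate}
\end{lema}

\begin{proof}
Part (a) follows from \eqref{Ainf}. In (b), $\varphi_\Psi$ is nondecreasing because $\Psi^{-1}$ is concave. For $\lambda>\norm u_{\Psi,Q}$, Jensen's inequality gives
\[\Psi\left(\frac{u(S)}{\lambda|S|}\right)\leq\frac1{|S|}\int_S\Psi\left(\frac u\lambda\right)\leq\frac{|Q|}{|S|}.\]
Therefore $u(S)\leq|S|\,\Psi^{-1}(|Q|/|S|)\norm u_{\Psi,Q}$, and $\norm u_{\Psi,Q}\leq\inf_QM_\Psi u$.
\end{proof}

\section{Proof of the main estimates}

All the positive results come from the following proposition. Its proof uses two claims, which are verified afterwards.

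\begin{propo}\label{propo_main}
Assume \eqref{L1}, \eqref{L2}, $V\in A_\infty$ and \eqref{pair}. Then
\[uV\left(\{M_\Phi(fv)>v\}\right)\leq C\left(\sum_{m=0}^\infty\omega(m)\varphi(2^{-m})\right)\int_{\R^n}\Phi(|f|)VU,\]
where we may choose
\begin{enumerate}[\rm(a)]
\item $\omega(m)=2^{\e m}$, for any $\e>0$;
\item $\omega(m)=L(2^m)$, if $\Phi\in\Y_r$;
\item $\omega(m)=1$, if $\Phi\in\Y_r$ and $V\in A_1$.
\end{enumerate}
The constant $C$ depends only on $n$, $r$, $\Phi$, $V$ and, in case {\rm(a)}, on $\e$. In case {\rm(c)} with $\Phi(t)=t^r$ we can take $C=C_{n,r}[V]_{A_1}$.
\end{propo}

\begin{proof}
We regard $\omega$ as a nondecreasing function on $[0,\infty)$. Let $d\nu=\Phi(|f|)V\,dx$ and, for $k\in\Z$, let
\[E_k=\{2^k<V\leq2^{k+1}\},\qquad\lambda_k=6^{-n}2^{k/r}.\]
If $x\in E_k$ and $M_\Phi(fv)(x)>v(x)$, then by \eqref{dyadic} the point $x$ lies in a cube $Q$ of one of the grids with $\norm{fv}_{\Phi,Q}>\lambda_k$.

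Fix a finite subfamily $\mathcal F$ of one grid, and let $\mathcal Q_k$ consist of the maximal cubes of $\{Q\in\mathcal F:\norm{fv}_{\Phi,Q}>\lambda_k\}$. For each $k$ these cubes are disjoint. By monotone convergence, it is enough to estimate
\[I=\sum_{k\in\Z}\sum_{Q\in\mathcal Q_k}2^ku(Q\cap E_k)\]
uniformly in $\mathcal F$. For $m\geq1$ put
\[\theta_{k,Q}=\frac{|Q\cap E_k|}{|Q|},\qquad\Gamma_m=\left\{(k,Q):Q\in\mathcal Q_k,\ \theta_{k,Q}>2^{-m}\right\}.\]
Let $K_m=2[V]_{A_1}$ in case (c), and $K_m=2(C_02^m)^{1/\eta}$ in the other cases.

\begin{afirmacion}\label{af1}
If $(k,Q)\in\Gamma_m$, then $2^{k-m}\leq V_Q\leq K_m2^k$ and
\[2^k|Q|\leq C\omega(m/4)\nu(Q).\]
For $\Phi(t)=t^r$ we have $2^k|Q|\leq6^{nr}\nu(Q)$.
\end{afirmacion}

\begin{afirmacion}\label{af2}
If $(k_0,R)\in\Gamma_m$, then
\[\sum_{(k,Q)\in\Gamma_m,\ Q\subseteq R}2^k|Q|\leq Cm\,\omega(m/4)\nu(R).\]
In case {\rm(c)} with $\Phi(t)=t^r$ we can take $C=C_{n,r}[V]_{A_1}$.
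\end{afirmacion}

By Claim~\ref{af2}, we can apply Lemma~\ref{lema_carleson} to the cubes that occur in $\Gamma_m$, with $a_Q=\sum_{k:(k,Q)\in\Gamma_m}2^k|Q|$. This yields
\begin{equation}\label{embed}
\sum_{(k,Q)\in\Gamma_m}2^k|Q|\inf_QU\leq Cm\,\omega(m/4)\int_{\R^n}U\,d\nu.
\end{equation}
The pairs with $\theta_{k,Q}=0$ do not contribute to $I$. Any other pair satisfies
\[2^{1-2^{i+1}}<\theta_{k,Q}\leq2^{1-2^i}\]
for exactly one integer $i\geq0$, and then it belongs to $\Gamma_{2^{i+1}}$. From \eqref{pair} and \eqref{embed} we get
\[I\leq C\sum_{i=0}^\infty2^{i+1}\omega(2^{i-1})\,\varphi\big(2^{1-2^i}\big)\int_{\R^n}U\,d\nu.\]
The term $i=0$ of this series is at most $C\omega(0)\varphi(1)$. For $i\geq1$, monotonicity gives
\[2^{i-1}\omega(2^{i-1})\,\varphi\big(2^{1-2^i}\big)\leq\sum_{m=2^{i-1}}^{2^i-1}\omega(m)\varphi(2^{-m}).\]
Summing over $i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Claim~\ref{af1}]
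Integrating $V$ over $Q\cap E_k$ gives $V_Q\geq2^{k-m}$. Integrating $V^{-\eta}$ over the same set and using \eqref{moments} gives
\[2^{-m}2^{-(k+1)\eta}\leq C_0V_Q^{-\eta},\]
that is, $V_Q\leq2(C_02^m)^{1/\eta}2^k$. If $V\in A_1$, we also have $V_Q\leq[V]_{A_1}\inf_QV\leq[V]_{A_1}2^{k+1}$.

Now apply Lemma~\ref{lema_local} with $\lambda=\lambda_k$, so that $\rho^r=6^{-nr}2^k/V_Q$. By the bounds just proved, $\max\{\rho,1/\rho\}\leq2^{Cm}$. In case (a) we use the first estimate of the lemma, with exponent $\e/(4C)$. In case (b) we use the second one, together with $L(1/\rho)\leq L(2^{Cm})\leq C'L(2^{m/4})$. In case (c), $1/\rho$ is bounded independently of $m$, and hence so is $L(1/\rho)$.

For $\Phi(t)=t^r$, the condition $\norm{fv}_{\Phi,Q}>\lambda_k$ simply says that $\lambda_k^r|Q|<\nu(Q)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{af2}]
For each $k$, let $\sigma_k$ be the sum of $2^k|Q|$ over the cubes $Q\subseteq R$ with $(k,Q)\in\Gamma_m$. Let $X=C\omega(m/4)\nu(R)$, with $C$ as in Claim~\ref{af1}. Then $2^{k_0}|R|\leq X$. Since the cubes of $\mathcal Q_k$ are disjoint, we have three estimates:
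\[\sigma_k\leq2^k|R|,\qquad\sigma_k\leq X,\qquad\sigma_k\leq2^m\int_{R\cap E_k}V.\]
The second one comes from Claim~\ref{af1}, and the third one from $|Q|<2^m|Q\cap E_k|$.

Let $d$ be a positive integer. The first two estimates give
\[\sum_{k<k_0}\sigma_k\leq X\qquad\text{and}\qquad\sum_{k_0\leq k<k_0+d}\sigma_k\leq dX.\]
The third one, \eqref{moments} and $V_R\leq K_m2^{k_0}$ give
\[\sum_{k\geq k_0+d}\sigma_k\leq2^m2^{-(k_0+d)\eta}\int_RV^{1+\eta}\leq C_0K_m^{1+\eta}2^{m-d\eta}\,2^{k_0}|R|.\]
Altogether,
\[\sum_k\sigma_k\leq\left(1+d+C_0K_m^{1+\eta}2^{m-d\eta}\right)X.\]
In cases (a) and (b) we have $K_m\leq2^{Cm}$, so the last term in the parentheses is at most $1$ for some $d\leq C'm$. In case (c) we take $\eta=1/(\tau_n[V]_{A_1})$, $C_0=4$ and $d=\lceil m/\eta\rceil$. Since $(2[V]_{A_1})^\eta$ is bounded by an absolute constant, the expression in parentheses is at most $C_nm[V]_{A_1}$.
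\end{proof}

\begin{proof}[Proof of the positive parts of Theorems~\ref{teo_A1}, \ref{teo_FS} and \ref{teo_const}]
Replacing $f$ by $f/t$, we may assume $t=1$.

The implication (c)$\Rightarrow$(a) of Theorem~\ref{teo_A1} follows from Lemma~\ref{lema_pair}(a) and Proposition~\ref{propo_main}(a) with $\e=\gamma_u/2$. The implication (a)$\Rightarrow$(b) is trivial.

For Theorem~\ref{teo_FS}, observe that $L$ and $\Psi^{-1}$ are nondecreasing and doubling. Hence the two integrals in the statement are comparable, respectively, to
\begin{equation}\label{series}
\sum_{m=0}^\infty L(2^m)\varphi_\Psi(2^{-m})\qquad\text{and}\qquad\sum_{m=0}^\infty\varphi_\Psi(2^{-m}).
\end{equation}
Sufficiency then follows from Lemma~\ref{lema_pair}(b) and cases (b) and (c) of Proposition~\ref{propo_main}.

For the upper bounds in Theorem~\ref{teo_const} we combine Lemma~\ref{lema_pair}(a) with the same two cases. It suffices to note that
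\[\sum_{m=0}^\infty(1+m)^\delta2^{-\gamma_um}\leq C\gamma_u^{-1-\delta}\leq C[u]_{A_\infty}^{1+\delta},\qquad\sum_{m=0}^\infty2^{-\gamma_um}\leq C[u]_{A_\infty}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro_w}]
We have $\Phi(st)\leq\Phi(s)\Phi(t)$. Let us first check that $w\in A_\infty$. Given $Q$, put $a=V_Q^{1/r}$ and $b=v/a$. Then
\[w\leq\frac{\Phi(b)}{\Phi(1/a)}\qquad\text{and}\qquad w^{-1}\leq\Phi(1/b)\Phi(1/a).\]
Let $\sigma=\eta/(1+\eta)$. Since $\Phi(s)\leq C(1+s^{r(1+\eta)})$, we deduce from \eqref{moments} that $w_Q\leq C/\Phi(1/a)$ and $(w^{-\sigma})_Q\leq C\Phi(1/a)^\sigma$. Thus $w\in A_{1+1/\sigma}$.

Now let $g=|f|v/t$. If $M_\Phi g(x)>v(x)$, then some cube $Q\ni x$ satisfies
\[1<\frac1{|Q|}\int_Q\Phi\left(\frac{g(y)}{v(x)}\right)dy\leq\frac1{w(x)}\,\frac1{|Q|}\int_Q\Phi(g(y))\,dy.\]
Therefore $\{M_\Phi g>v\}\subseteq\{M(\Phi(g))>w\}$. We conclude by applying Theorem~\ref{teo_FS}(i) to the Hardy--Littlewood operator, the weight $w$ and the function $\Phi(g)/w$. If $u\in A_1$, take $\Psi(t)=t^s$ with $s>1$ close to $1$, so that $M_\Psi u\leq Cu$ almost everywhere.
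\end{proof}

The last inclusion shows that the case $u\in A_1$ of the corollary can also be deduced from the theorem of \cite{LOP}.

\section{Necessity and sharpness}

\subsection{The conditions on $\Phi$}

\begin{proof}[Proof of {\rm(b)}$\Rightarrow${\rm(c)} in Theorem~\ref{teo_A1}]
Let $Q_0=[-1,1]^n$ and
\[T_j=\{x:2^{-j-1}<\max_i|x_i|\leq2^{-j}\},\qquad j\in\Z.\]
Given $\alpha<n/r$, define $v=2^{j\alpha}$ on $T_j$. Then $v^r\approx|x|^{-\alpha r}$ belongs to $A_\infty$.

Let $j\geq0$ and suppose that $\Phi(z)\geq2^{jn+2}$. We can choose $S\subseteq T_j$ with $|S|=2|Q_0|/\Phi(z)$. For $f=z2^{-j\alpha}\chi_S$ we have $\norm{fv}_{\Phi,Q_0}>1$, so $M_\Phi(fv)>v$ on $T_0$. By (b),
\[|T_0|\leq C\Phi(z2^{-j\alpha})2^{j\alpha r}|S|,\qquad\text{that is,}\qquad L(z)\leq CL(z2^{-j\alpha}).\]
Taking $\alpha=\pm n/(2r)$ and $q=2^{n/(2r)}$, we obtain
\[L(z)\leq CL(zq^i)\qquad\text{for every $i\in\Z$ with }4q^{2r|i|}\leq\Phi(z).\]

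Let $\kappa=1/(4r)$, let $z$ be large, and let $z^{1-\kappa}\leq y\leq z^{1+\kappa}$. Choose $i$ with $zq^i\leq y<zq^{i+1}$. Then
\[4q^{2r|i|}\leq4q^{2r}z^{1/2}\leq\Phi(1)z\leq\Phi(z).\]
Also $L(zq^i)\leq q^rL(y)$, because $\Phi$ is increasing. Hence $L(z)\leq CL(y)$. Exchanging the roles of $y$ and $z$, we see that $L(y)\approx L(z)$ for $z\leq y\leq z^{1+\kappa}$. A bounded number of iterations gives \eqref{L1} for large $t$. For bounded $t$ it holds because $L$ is continuous and positive.

To prove \eqref{L2}, take $\alpha=-n/\e$ and $f=a\chi_{T_0}$ with $a>0$ small. Then $M_\Phi(fv)\geq ca$ on $Q_0$. Let $j\geq0$ be the least integer with $2^{j\alpha}<ca$. Then $M_\Phi(fv)>v$ on $T_j$, and $v^r(T_j)\approx a^{r+\e}$. So (b) gives $a^{r+\e}\leq C\Phi(a)$ for all small $a$, which implies \eqref{L2}.
\end{proof}

\begin{obs}\label{obs_F}
In the proof above, the bound $L(z)\leq CL(y)$ for $z^{1-\kappa}\leq y\leq z$ only uses $\alpha=n/(2r)$, and for this value $v^r\in A_1$. Thus \eqref{main} for $u=1$ and this single weight forces $L(t^2)\leq CL(t)$ for $t\geq1$. Consider
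\[H(s)=\sum_{i=1}^\infty i\min\{1,se^{-i^3}\},\qquad\Phi(t)=\int_0^t\tau^{r-1}e^{H(\log^+\tau)}\,d\tau.\]
The function $H$ is increasing, Lipschitz and concave, with $H(0)=0$, so it is subadditive. Moreover $H(s)=O((\log s)^{2/3})$ as $s\to\infty$. Hence $\Phi$ is a Young function with $L(t)\approx e^{H(\log^+t)}$. It is submultiplicative (up to a constant, as in the definition in \cite{B2}), has lower type $r$, and belongs to $\mathfrak F_{r,\delta}$ for every $\delta>0$. However, $H(s)-H(s/2)\geq i/2$ at $s=e^{i^3}$, so $L(t^2)/L(t)$ is unbounded. Therefore \eqref{main} is false in $\mathfrak F_{r,\delta}$, even for $u=1$ and $v^r\in A_1$.
\end{obs}

\subsection{Test weights}

Let $x_j=2^je_1$ for $j\geq1$, and let $S_0=B(-e_1,1/2)$. For a sequence $y=(y_j)$ with $|y_j-x_j|\leq2^{j-3}$, define
\[h_y(x)=\sup_{j\geq1}\left(\frac{2^j}{|x-y_j|}\right)^n.\]
Then $h_y\approx M\mu$, where $\mu=\sum_j2^{jn}\delta_{y_j}$. Indeed, if $j$ is the largest index with $y_j\in Q$, then $\mu(Q)\leq2\cdot2^{jn}$. So \eqref{CR} applies to $h_y$. Also, $h_y\leq C_n$ on $B(0,1)\cup S_0$. We write $h$ for the function corresponding to $y_j=x_j$. It satisfies $h\geq1$, and $h(x)=(2^j/|x-x_j|)^n$ on $B(x_j,2^{j-2})$.

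Given numbers $0<\theta_j\leq1$, set
\[\ell_j=2^{j-3}\theta_j^{1/n},\qquad y_j=x_j+\ell_je_1,\qquad S_j=B(y_j,\ell_j/2).\]
The balls $S_j$ lie in the disjoint balls $B(x_j,2^{j-2})$. Moreover,
\[|S_j|\approx\theta_j2^{jn},\qquad\text{and}\qquad|x|\approx2^j,\quad h(x)\approx1/\theta_j\quad\text{for }x\in S_j.\]
We shall test our inequalities with
\[u_\Psi=\sum_{j\geq1}\Psi^{-1}(1/\theta_j)\chi_{S_j}\qquad\text{and}\qquad u_N=h_y^{1-1/N},\quad N\in\N.\]

A cube $Q$ that meets both $S_0$ and $S_j$ has side at least $c2^j$. Hence $\int_Q\Psi(u_\Psi)\leq C|Q|$ for every cube $Q$ that meets $S_0$, and we obtain
\begin{equation}\label{uPsi}
M_\Psi u_\Psi\leq C\ \text{ on }S_0,\qquad u_\Psi(S_j)\approx2^{jn}\varphi_\Psi(\theta_j).
\end{equation}
Using \eqref{CR}, and integrating $(2^j/|x-y_j|)^{n(1-1/N)}$ over $S_j$, we also obtain
\begin{equation}\label{uN}
[u_N]_{A_1}\leq CN,\qquad u_N\leq C\ \text{ on }S_0,\qquad u_N(S_j)\geq cN2^{jn}\theta_j^{1/N}.
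\end{equation}
The constants in \eqref{uPsi} and \eqref{uN} depend only on $n$.

Finally, $S_0\cup S_j$ is contained in a cube $Q$ with $|Q|\approx2^{jn}$, and $\norm{\chi_{S_0}}_{\Phi,Q}=1/\Phi^{-1}(|Q|/|S_0|)$. For $\Phi\in\Y_r$, Lemma~\ref{lema_L} gives
\begin{equation}\label{lower}
(M_\Phi\chi_{S_0})^r\geq cL(2^j)2^{-jn}\quad\text{on }S_j.
\end{equation}

\begin{proof}[Proof of the negative parts of Theorems~\ref{teo_FS} and \ref{teo_const}]
Let $(u,U)$ be either $(u_\Psi,M_\Psi u_\Psi)$ or $(u_N,u_N)$. In both cases $U\leq C$ on $S_0$. Suppose that
\begin{equation}\label{test}
uV(\{M_\Phi(fv)>tv\})\leq\mathcal C\int_{\R^n}\Phi(|f|/t)VU
\end{equation}
for all $f$ and $t$. Below, $c$ and $C$ depend only on $n$, $r$ and $\Phi$.

\medskip
\noindent\emph{Part {\rm(i)} of both theorems.} Take $V=1/h=(h^{1/2})^{-2}$, which belongs to $A_3$. Let $\theta_j=c_0L(2^j)2^{-jn}$, with $0<c_0\leq1$ so small that $\theta_j\leq1$ for all $j$. Then $V\approx1$ on $S_0$ and $V\approx\theta_j$ on $S_j$. By \eqref{lower}, for $f=\chi_{S_0}$ and a small fixed $t$, the level set in \eqref{test} contains every $S_j$, $j\geq1$. Thus
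\begin{equation}\label{test1}
\sum_{j\geq1}L(2^j)2^{-jn}u(S_j)\leq C\mathcal C.
\end{equation}

Let $u=u_\Psi$. Since $\theta_j\geq c_02^{-jn}$, we have $\varphi_\Psi(\theta_j)\geq c_0\varphi_\Psi(2^{-jn})$. So \eqref{uPsi} and \eqref{test1} give $\sum_jL(2^j)\varphi_\Psi(2^{-jn})<\infty$. By the monotonicity of $\varphi_\Psi$ and Lemma~\ref{lema_L}(a), the first series in \eqref{series} converges.

Let $u=u_N$ and $\Phi=\Phi_{r,\delta}$. For $N/2\leq j\leq N$ we have $\theta_j^{1/N}\geq c$ and $L(2^j)\geq cN^\delta$. So \eqref{uN} and \eqref{test1} give $\mathcal C\geq cN^{2+\delta}$.

\medskip
\noindent\emph{Part {\rm(ii)} of both theorems.} For $P\in\N$ take
\[V(x)=|x|^{-n+n/P}h(x)^{1/2}.\]
Let us check that $[V]_{A_1}\leq C_nP$. If $\operatorname{dist}(0,Q)\geq\ell(Q)$, the first factor is comparable to a constant on $Q$, and it suffices to use $h^{1/2}\in A_1$. Otherwise $Q\subseteq B(0,R)$ with $R=(1+\sqrt n)\ell(Q)$. Since $h^{1/2}\in A_1$ and $h$ is bounded near the origin, $\int_{B(0,s)}h^{1/2}\leq Cs^n$ for every $s>0$. Summing over dyadic annuli,
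\[V(Q)\leq C\sum_{i\geq0}(2^{-i}R)^{n/P}\leq CPR^{n/P}\leq CP|Q|\inf_QV,\]
because $V\geq R^{-n+n/P}$ on $Q$.

Let $J$ be an even positive integer and put $\theta_j=\min\{1,2^{-2n(J-j)/P}\}$. Then $V\approx1$ on $S_0$, and $V\approx2^{nJ/P}2^{-jn}$ on $S_j$ for $1\leq j\leq J$. Take $t=1$ and
\[f=a\chi_{S_0},\qquad a^r=C_12^{nJ/P}/L(2^J).\]
For $J/2\leq j\leq J$ we have $L(2^J)\leq DL(2^j)$. By \eqref{lower}, if $C_1\geq1$ is a large enough constant, then $M_\Phi(fv)>v$ on these balls $S_j$. Moreover $a\leq C_12^{nJ}$, so $L(a)\leq CL(2^J)$ and $\Phi(a)\leq C2^{nJ/P}$. Dividing \eqref{test} by $2^{nJ/P}$, we arrive at
\begin{equation}\label{test2}
\sum_{j=J/2}^J2^{-jn}u(S_j)\leq C\mathcal C.
\end{equation}

For $u=u_\Psi$ and $P=2$, this says that $\sum_{i=0}^{J/2}\varphi_\Psi(2^{-in})\leq C\mathcal C$. The weight $V$ does not depend on $J$, and the constant in \eqref{FS} does not depend on $u$. Letting $J\to\infty$, we see that the second series in \eqref{series} converges.

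For $u=u_N$ take $J=2NP$. Then $\theta_j^{1/N}\geq2^{-2n}$ for $J/2\leq j\leq J$. So \eqref{uN} and \eqref{test2} give $\mathcal C\geq cNJ\geq cN^2P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propo_LOP}]
Take $\theta_j=j^{-2}$. Let $v=2^{-jn}$ on $S_j$ for $j\geq1$, and $v=1$ elsewhere. If $g$ is a large multiple of $\chi_{S_0}$, then $Mg>v$ on every $S_j$, $j\geq1$. For the $A_1$ weight $u=u_2$, estimate \eqref{uN} gives
\[uv(\{Mg>v\})\geq\sum_{j\geq1}2^{-jn}u(S_j)\geq c\sum_{j\geq1}\frac1j=\infty,\]
whereas $\int gu<\infty$. So \eqref{sawyer} fails for $f=g/v$.

For $u=1$ we must show that $v(\{Mg>v\})\leq C\norm g_1$ for every $g\in L^1$. On the set where $v=1$ this follows from the weak $(1,1)$ inequality. Put $g_j=g\chi_{B(x_j,2^{j-2})}$. The distance from $S_j$ to the complement of $B(x_j,2^{j-2})$ is at least $2^{j-4}$, so
\[Mg\leq Mg_j+C_22^{-jn}\norm g_1\quad\text{on }S_j.\]
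If $C_2\norm g_1\leq1/2$, then
\[\sum_{j\geq1}v(S_j\cap\{Mg>v\})\leq\sum_{j\geq1}2^{-jn}\left|\{Mg_j>2^{-jn-1}\}\right|\leq C\sum_{j\geq1}\norm{g_j}_1\leq C\norm g_1.\]
If $C_2\norm g_1>1/2$, the same sum is at most $\sum_{j\geq1}v(S_j)\leq C\sum_{j\geq1}j^{-2}\leq C\norm g_1$.
\end{proof}

\end{document}
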